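# SPDES ARISING IN PATH SAMPLING: GENERAL DRIFTS AND NONLINEAR OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

Hairer, Stuart and Voss constructed Langevin SPDEs which sample conditioned diffusions whose drift is linear plus a gradient and whose observations are linear. They conjectured the form of these SPDEs for general drifts and observations. We prove the conjecture for free paths, bridges and nonlinear smoothing, assuming that the SDE has a Khasminskii function with Lipschitz logarithm. The SPDEs have global solutions from every continuous initial condition, and these converge in total variation to the target. No gradient structure, dissipativity or bound on the size of the drift is needed.

We also show that the conjecture is false without a hypothesis of this kind. There is a smooth, nonexploding SDE in $\mathbb R^3$ whose Langevin SPDE blows up almost surely from every initial condition. A preconditioned equation, by contrast, samples the target from almost every initial condition for every smooth, nonexploding SDE.

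## 1. Introduction

Consider the SDE

$$dX=f(X)\,du+B\,dW^x,\qquad X(0)=x^-\in\mathbb R^d,\qquad u\in[0,1].\tag{1.1}$$

The three sampling problems of [9] ask for the following target distributions $\mu$:

1. *free path sampling*: the law of $X$;
2. *bridge path sampling*: the law of $X$ given $X(1)=x^+$;
3. *nonlinear filter/smoother*: the law of $X$ given the path of

$$dY=g(X,Y)\,du+\tilde B\,dW^y,\qquad Y(0)=0.\tag{1.2}$$

Throughout, $W^x,W^y$ are independent standard Brownian motions, $B,\tilde B$ are invertible, $f,g$ are smooth, and the SDEs do not explode. In problem 3 we also allow $X(0)$ to have a smooth positive density $\zeta$.

Write $\langle a,b\rangle_B=a^*(BB^*)^{-1}b$ and

$$\Phi=\tfrac12(|f|_B^2+\operatorname{div}f),\qquad \Theta=(BB^*)^{-1}Df-Df^*(BB^*)^{-1}.$$

The equation conjectured in [9, Section 9] is

$$\partial_tx=(BB^*)^{-1}\partial_u^2x-\Theta(x)\partial_ux-\nabla\Phi(x)+\mathcal O(x)+\sqrt2\,\partial_tw,\tag{1.3}$$

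where $\partial_tw$ is space-time white noise. Here $\mathcal O=0$ in problems 1 and 2, while in problem 3

$$\mathcal O(x)=D_xg(x,Y)^*(\tilde B\tilde B^*)^{-1}\big(\partial_uY-g(x,Y)\big)-\tfrac12\nabla_x\operatorname{div}_yg(x,Y).$$

All products are understood in the Stratonovich sense. The last term of $\mathcal O$ is not displayed in [9]. It is the correction which arises when the Itô integral against $Y$ in the likelihood is put into Stratonovich form.

We say that (1.3), with given boundary conditions, *samples* $\mu$ if the following hold for every continuous initial condition satisfying the Dirichlet conditions, if there are any.

(a) There is a unique global solution. The associated Markov process is reversible with respect to $\mu$, and $\mu$ is its only stationary distribution.

(b) The law of $x(t,\cdot)$ converges to $\mu$ in total variation, and for every bounded measurable $\varphi$,

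$$\lim_{T\to\infty}\frac1T\int_0^T\varphi(x(t,\cdot))\,dt=\int\varphi\,d\mu\qquad\text{almost surely.}\tag{1.4}$$

Let $\mathcal A$ be the generator of (1.1). Our hypothesis is Khasminskii's nonexplosion test together with a gradient bound.

**(L)** There is a $C^2$ function $\mathcal V\ge1$, tending to infinity at infinity, with $\mathcal A\mathcal V\le C\mathcal V$ and $|\nabla\mathcal V|\le C\mathcal V$.

For example, (L) holds whenever $\langle x,f(x)\rangle_B\le C(1+|x|^2)$, however fast $|f|$ grows. When $X(0)$ is random we add the following.

**(L′)** $\sup_{u\le1}\mathbb E\,|(\mathcal A\log\mathcal V)(X(u))|^{12}<\infty$.

Theorems 6.1, 7.1 and 8.1 show that under these conditions (1.3) samples $\mu$ in all three problems. Theorem 9.1 shows that neither condition can be dropped. For arbitrary smooth coefficients, either the equation samples $\mu$ or it blows up almost surely from every initial condition (Theorem 4.2). The preconditioned equation needs neither condition (Theorem 8.3).

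The Langevin method on path space was proposed in [15] and justified for Gaussian problems in [10]. Theorems 6.1, 7.1 and 8.2 of [9] treat linear observations and drifts which are linear plus the gradient of a coercive, nearly polynomial potential. For smooth data their hypotheses imply ours.

The closest later work is that of Hairer [7], who gave a meaning to $\Theta(x)\partial_ux$ by means of rough paths in the variable $u$. He works with periodic boundary conditions, proves global existence under boundedness assumptions on the coefficients, and derives reversibility from a uniform exponential integrability estimate. We use his notion of solution. The spatial rough path was constructed for Dirichlet and Neumann conditions in [3], and joint lifts of a Brownian motion and a given rough path in [2]. These papers do not cover the sampling problems above, where the boundary conditions are nonlinear, the coefficients are unbounded and $Y$ is a second rough input. Dirichlet forms give weak solutions of related equations from quasi-every initial condition [14].

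Several further ideas are borrowed. Obtaining global solutions from an invariant measure goes back to Bourgain [1]. Passing from almost every to every initial condition through the strong Feller property is due to Hairer and Mattingly [8], and Lemma 4.1 adapts their argument. Our maximal inequality uses the Lyons–Zheng decomposition [12] in the manner of Takeda [16]. Our test for blow-up is a version of the flow criterion for transience [11]. The first counterexample was suggested by the fact that random strings hit points in low dimensions [13].

Sections 2–4 develop the theory for the Langevin equation of an arbitrary one-form. Section 5 connects it with conditioned SDEs, Sections 6–8 treat the three problems, and Section 9 contains the counterexamples. As in [9], $u$ is the time of the SDE and $t$ is the time of the sampler.

## 2. The abstract framework

Fix $\frac13<\alpha<\beta<\frac12$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$, $[\cdot]_\gamma$ for the $\gamma$-Hölder seminorm, $v_{ab}=v(b)-v(a)$ and $\mathcal H=L^2([0,1],\mathbb R^d)$. After a rotation, $BB^*$ is diagonal.

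Let $\mathcal L=(BB^*)^{-1}\partial_u^2-1$, with a homogeneous Dirichlet or Neumann condition at each end. Let $S_t=e^{t\mathcal L}$, and let $E$ be the space of continuous paths vanishing at the Dirichlet ends. The measure $\nu=\mathcal N(0,(-\mathcal L)^{-1})$ has full support in $E$.

We are also given a geometric $\beta$-Hölder rough path $\mathbf Y$ in $\mathbb R^n$ and a smooth one-form $\omega$ on $\mathbb R^d\times\mathbb R^n$. We study

$$dx=\mathcal Lx\,dt+U'(x)\,dt+\sqrt2\,dw,\qquad U(x)=\int_0^1\omega(x,Y)\circ d(x,Y).\tag{2.1}$$

Until the end of the proof of Theorem 2.4, $\omega$ has compact support.

### 2.1. Rough integrals

We use the terminology of [4, 6]. The sewing lemma [4, Lemma 4.2] states that if $|\Xi_{ac}+\Xi_{cb}-\Xi_{ab}|\le K|b-a|^\theta$ for $a\le c\le b$, with $\theta>1$, then the Riemann sums of $\Xi$ converge to a path $I$ with $|I_{ab}-\Xi_{ab}|\le C_\theta K|b-a|^\theta$.

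Let $\mathbf Z=(Z,\mathbb Z)$ be an $\alpha$-Hölder rough path in $\mathbb R^{d+n}$. Let $v$ be a Lipschitz path in $\mathbb R^d\subset\mathbb R^{d+n}$, and let $\Gamma$ be a smooth, compactly supported, matrix-valued function. Set

$$I_\Gamma(\mathbf Z,v)(u)=\int_0^u\Gamma(Z+v)\,d\mathbf Z+\int_0^u\Gamma(Z+v)\,v'\,dr,$$

where the first integral is obtained by sewing $\Xi_{ab}=\Gamma(Z_a+v_a)Z_{ab}+D\Gamma(Z_a+v_a)\mathbb Z_{ab}$.

**LEMMA 2.1.** *Uniformly over bounded sets of rough paths,*

$$[I_\Gamma(\mathbf Z,v)]_\alpha\le C(1+[v]_1),\tag{2.2}$$

$$[I_\Gamma(\mathbf Z,v)-I_\Gamma(\mathbf Z,\bar v)]_\alpha\le C\big([v-\bar v]_1+(1+[v]_1+[\bar v]_1)\|v-\bar v\|\big).\tag{2.3}$$

*If $\mathbf Z^k\to\mathbf Z$, $\|v^k-v\|\to0$ and $\sup_k[v^k]_1<\infty$, then $I_\Gamma(\mathbf Z^k,v^k)\to I_\Gamma(\mathbf Z,v)$ uniformly.*

PROOF. Chen's relation gives

$$\begin{aligned}\Xi_{ac}+\Xi_{cb}-\Xi_{ab}={}&\Big(\int_a^cD\Gamma(Z_c+v_r)v_r'\,dr\Big)Z_{cb}+\Big(\int_a^cD^2\Gamma(Z_c+v_r)v_r'\,dr\Big)\mathbb Z_{cb}\\&+\big(\Gamma(Z_c+v_a)-\Gamma(Z_a+v_a)-D\Gamma(Z_a+v_a)Z_{ac}\big)Z_{cb}\\&+\big(D\Gamma(Z_c+v_a)-D\Gamma(Z_a+v_a)\big)\mathbb Z_{cb}.\end{aligned}$$

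This is at most $C(1+[v]_1)|b-a|^{3\alpha}$. The first two terms are linear in $v'$, with coefficients that are Lipschitz in $v$. By Taylor's formula, the last two are Lipschitz in $v_a$ with constant $C|b-a|^{3\alpha}$. Sewing gives (2.2) and (2.3) for the first integral, and both are immediate for the second.

For the last claim, the Riemann sums approximate the first integral uniformly in $k$, and each sum converges as $k\to\infty$. The second integral converges because $(v^k)'\to v'$ weakly-$*$ in $L^\infty$. By (2.2) the convergence is uniform. ∎

Put $\Gamma_{ij}=\partial_i\omega_j-\partial_j\omega_i$ for $i\le d$ and $j\le d+n$, and let $\omega^x=(\omega_1,\dots,\omega_d)$. Define $F(\mathbf Z,v)$ on $C^1$ test functions by

$$\langle F(\mathbf Z,v),\varphi\rangle=\int_0^1\varphi\cdot dI_\Gamma(\mathbf Z,v)+\big[\omega^x(Z+v)\cdot\varphi\big]_{u=0}^{u=1}.\tag{2.4}$$

For Lipschitz $x$, the pair $(x,Y)$ has a canonical lift $\mathbf Z$, whose mixed iterated integrals are Stieltjes integrals. We then have $U(x+v)=I_\omega(\mathbf Z,v)(1)$ and $U'(x+v)=F(\mathbf Z,v)$. For smooth $Y$ this is calculus, and the general case follows from Lemma 2.1. The boundary terms in (2.4) encode nonlinear boundary conditions as in [9, Remark 5.5].

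### 2.2. The linear equation

Let $e_k$ be the normalized eigenfunctions of $-\partial_u^2$, with eigenvalues $\kappa_k^2$. Define $Q_\varepsilon e_k=(1-\varepsilon\kappa_k)_+e_k$ and $Q_0=\mathrm{id}$.

Extend paths to $\mathbb R$ by odd reflection at Dirichlet ends and even reflection at Neumann ends. For $\varepsilon>0$, the operator $Q_\varepsilon$ is then convolution with a Fejér kernel. Hence it has finite rank, contracts $\|\cdot\|$, $[\cdot]_1$ and $|\cdot|_{\mathcal H}$ on $E$, and converges strongly to the identity.

Let $\psi$ be the stationary solution of $d\psi=\mathcal L\psi\,dt+\sqrt2\,dw$. For $\varepsilon>0$ let $\mathbf Z_t^\varepsilon$ be the canonical lift of $(Q_\varepsilon\psi_t,Y)$.

**LEMMA 2.2.** *Almost surely, $(t,\varepsilon)\mapsto\mathbf Z_t^\varepsilon$ extends to a continuous map from $[0,\infty)\times[0,1]$ into the $\alpha$-Hölder rough paths.*

PROOF. Write $\theta=(t,\varepsilon)$, $\psi^\theta=Q_\varepsilon\psi_t$ and $\delta=|\theta-\bar\theta|\le1$. Let $D$ be a component of $\psi^\theta$ or of $\psi^\theta-\psi^{\bar\theta}$. Its coefficients in the basis $(e_k)$ are independent centred Gaussians, with variances

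$$\sigma_k^2\le C(1+\kappa_k^2)^{-1},\qquad\text{and for the difference also}\qquad\sigma_k^2\le C\delta.\tag{2.5}$$

The functions $e_k'/\kappa_k$ with $\kappa_k\ne0$ are orthonormal. Bessel's inequality therefore gives

$$\mathbb E\Big|\int_0^1\varphi\,dD\Big|^2\le C\,\mathbb E\int_0^1\varphi^2\,du\tag{2.6}$$

for every $\varphi$ independent of $D$. In particular $\mathbb E D_{ab}^2\le C|b-a|$. For the difference, (2.5) also gives $\mathbb ED(u)^2\le C\delta^{1/2}$.

Let $\varphi$ be a component of $Y$, or a component of $\psi^\theta$ or $\psi^{\bar\theta}$ independent of $D$. By (2.6), the $L^2$ norm of $\int_a^b\varphi_{ar}\,dD_r$ is at most $C|b-a|^{2\beta}$. When $D$ is a difference, replacing $\varphi$ by a step function of mesh $\eta$ shows that this norm is also at most $C(\eta^\beta+\eta^{-1}\delta^{1/4})$. A suitable choice of $\eta$ makes this $C\delta^c$ for some $c>0$.

By integration by parts, every second-level entry of $\mathbf Z^\theta-\mathbf Z^{\bar\theta}$ is a sum of such integrals and of products of increments. Interpolating, and using the equivalence of moments in the first two Wiener chaoses, we find $\alpha'>\alpha$ and $c'>0$ such that level $j\in\{1,2\}$ of this difference has $L^p$ norm at most $C_p\delta^{c'}|b-a|^{j\alpha'}$ for all $p$. The same bounds without $\delta^{c'}$ hold for $\mathbf Z^\theta$.

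By the Kolmogorov criterion for rough paths [4, Theorem 3.3], the $\alpha$-Hölder distance between $\mathbf Z^\theta$ and $\mathbf Z^{\bar\theta}$ is $O(\delta^{c'})$ in every $L^p$. The usual Kolmogorov criterion in $\theta$ completes the proof. ∎

Write $\mathbf Z_t=\mathbf Z_t^0$ and $U_\varepsilon=U\circ Q_\varepsilon$. By Lemmas 2.1 and 2.2, the limit $U(x):=\lim_{\varepsilon\to0}U_\varepsilon(x)$ exists for $\nu$-almost every $x$ and for all its Lipschitz translates.

### 2.3. Existence and uniqueness

**DEFINITION 2.3.** A *solution* of (2.1) on $[0,T]$ is a process $x=\psi+v$ with $v\in C([0,T],E)$, $\sup_{t\le T}t^{1/2}[v_t]_1<\infty$ and

$$v_t=S_t(x_0-\psi_0)+\int_0^tS_{t-s}F(\mathbf Z_s,v_s)\,ds.$$

We approximate (2.1) by

$$dx^\varepsilon=\mathcal Lx^\varepsilon\,dt+\nabla U_\varepsilon(x^\varepsilon)\,dt+\sqrt2\,dw.\tag{2.7}$$

The function $U_\varepsilon$ depends smoothly on the finitely many modes with $\varepsilon\kappa_k<1$. By (2.2), it and its gradient grow at most linearly. Thus (2.7) consists of a finite-dimensional gradient diffusion and an independent Ornstein–Uhlenbeck process. It is reversible for the finite measure $\mu_\varepsilon=e^{U_\varepsilon}\nu$.

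**THEOREM 2.4.** *Let $\omega$ have compact support. Almost surely, (2.1) has a unique global solution for every $x_0\in E$, and the following hold for all $T$.*

(i) *$x^\varepsilon\to x$ in $C([0,T],E)$.*

(ii) *Solutions starting in a bounded set satisfy $\sup_{t\le T}\|x_t^\varepsilon-\bar x_t^\varepsilon\|\le C\|x_0-\bar x_0\|$, with a random $C$ independent of $\varepsilon\ge0$.*

(iii) *If $x_0-\psi_0$ is Lipschitz, then $U_\varepsilon(x_t^\varepsilon)$ converges uniformly in $t\le T$.*

PROOF. The kernel of $S_t$ is a signed sum of reflected Gaussians. For $t\le T$ and $z\in\{0,1\}$ this gives

$$\begin{gathered}\|S_tv\|+t^{1/2}[S_tv]_1\le C\|v\|,\qquad[S_tv]_1\le[v]_1,\\ \|S_t(dI)\|+t^{1/2}[S_t(dI)]_1\le Ct^{(\alpha-1)/2}[I]_\alpha,\\ \|S_t\delta_z\|\le Ct^{-1/2},\qquad\sup_u\int_0^T|\partial_uS_t\delta_z(u)|\,dt\le C.\end{gathered}\tag{2.8}$$

For the second line, integrate each Gaussian by parts against $I-I(c)$, where $c$ is the point of $[0,1]$ nearest to its centre. The last bound holds because $\int_0^\infty|y|t^{-3/2}e^{-y^2/t}\,dt$ does not depend on $y\neq0$.

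The difference $v^\varepsilon=x^\varepsilon-\psi$ solves

$$v_t^\varepsilon=S_tv_0+Q_\varepsilon\int_0^tS_{t-s}F(\mathbf Z_s^\varepsilon,Q_\varepsilon v_s^\varepsilon)\,ds.$$

Let $N_t(v)=\sup_{s\le t}(\|v_s\|+s^{1/2}[v_s]_1)$. By (2.2) and (2.8), for $t\le1$,

$$N_t(v^\varepsilon)\le C(1+\|v_0\|)+Ct^{\alpha/2}N_t(v^\varepsilon).$$

Here $C$ depends only on the supremum of the norms of $\mathbf Z_s^\varepsilon$, which is finite by Lemma 2.2. Iterating over short intervals bounds $N_T(v^\varepsilon)$ uniformly in $\varepsilon$. If $v_0$ is Lipschitz, the same argument without the weight $s^{1/2}$ bounds $\sup_{t\le T}[v_t^\varepsilon]_1$.

For two solutions, (2.3) and (2.8) give

$$N_t(v^\varepsilon-\bar v^\varepsilon)\le C\|v_0-\bar v_0\|+Ct^{\alpha/2}N_t(v^\varepsilon-\bar v^\varepsilon),$$

where $C$ now also depends on $N_T(v^\varepsilon)$ and $N_T(\bar v^\varepsilon)$. This holds for $\varepsilon=0$ as well. Iteration gives (ii) and uniqueness.

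The bound on $N_T$ implies $\|v_t^\varepsilon-S_tv_0\|\le Ct^{\alpha/2}$. It also shows that each Fourier coefficient of $v^\varepsilon$ is equicontinuous in $t$. Together with the Lipschitz bound for $t>0$, this makes $(v^\varepsilon)$ relatively compact in $C([0,T],E)$.

Test the equation against $e_k$ and apply Lemma 2.1 and dominated convergence. Every limit point as $\varepsilon\to0$ is then seen to be a solution. This proves existence and (i). Finally, (iii) follows from Lemma 2.1, since $U_\varepsilon(x_t^\varepsilon)=I_\omega(\mathbf Z_t^\varepsilon,Q_\varepsilon v_t^\varepsilon)(1)$. ∎

By (i), the solution is a function of $x_0$ and $w$ alone. Uniqueness gives the flow property, and hence the Markov property.

For general $\omega$, choose compactly supported forms $\omega^R$ equal to $\omega$ near $\{|x|\le R\}\times Y([0,1])$. The corresponding functionals $U$ agree on $\{\|x\|\le R\}$, and the solutions agree until $\tau_R=\inf\{t:\|x_t\|\ge R\}$. This defines $U$, and a unique maximal solution with lifetime $\tau=\lim_R\tau_R$. We write $P_t\varphi(x)=\mathbb E_x[\varphi(x_t);\,t<\tau]$.

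## 3. Stationary distributions

Let $\mu=e^U\nu$. This measure is equivalent to $\nu$. The next proof truncates the density, so it needs no integrability of $e^{U}$ or $e^{U_\varepsilon}$.

**THEOREM 3.1.** *For every smooth $\omega$, the semigroup $P_t$ is $\mu$-symmetric.*

PROOF. First replace $\omega$ by $\omega^R$, and start at $x_0=\psi_0$. Let $\chi$ be a continuous, even, compactly supported function which is nonincreasing on $[0,\infty)$ and has $\chi(0)=1$. By reversibility of (2.7), the finite measure on $C([0,T],E)$ given by

$$\Psi\mapsto\mathbb E\big[e^{U_\varepsilon(x_0)}\chi(U_\varepsilon(x_0)/M)\,\chi(U_\varepsilon(x_T^\varepsilon)/M)\,\Psi(x^\varepsilon)\big]$$

is invariant under time reversal. The weight is bounded uniformly in $\varepsilon$. By Theorem 2.4(i) and (iii), these measures converge weakly as $\varepsilon\to0$.

The limit of $U_\varepsilon(x_T^\varepsilon)$ is finite almost surely. Letting $M\to\infty$ by monotone convergence, we see that $\mathbb E[e^{U(x_0)}\Psi(x)]$ is invariant under time reversal for every measurable $\Psi\ge0$. Now take

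$$\Psi(x)=\varphi_1(x_0)\varphi_2(x_T)\mathbf 1\{\sup\nolimits_{t\le T}\|x_t\|<R\}.$$

For this choice the cut-off has no effect, and we may let $R\to\infty$. ∎

## 4. Ergodic properties of the equations

From now on $\mu$ is assumed to be finite, and is normalized to be a probability measure.

### 4.1. The strong Feller property

**LEMMA 4.1.** *For every $T>0$, the map $x\mapsto P_T(x,\cdot)$ is continuous on $E$ in total variation.*

PROOF. First let $\omega$ have compact support. Let $x^{\varepsilon,\lambda}$ solve (2.7) from $x_0+\lambda(\bar x_0-x_0)$. It is differentiable in $\lambda$, since the nonlinear part of (2.7) is smooth and finite-dimensional.

The process $\tilde x_t=x_t^{\varepsilon,1-t/T}$ starts at $\bar x_0$ and ends at $x_T^{\varepsilon,0}$. It solves (2.7) with the additional adapted drift

$$h_t=-T^{-1}\partial_\lambda x_t^{\varepsilon,\lambda}\big|_{\lambda=1-t/T}.$$

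By Theorem 2.4(ii), $\int_0^T|h_t|_{\mathcal H}^2\,dt\le K\|x_0-\bar x_0\|^2$. The finite random variable $K$ does not depend on $\varepsilon$, or on $\bar x_0$ near $x_0$.

Switch $h$ off when this integral reaches $\delta^2$. Girsanov's theorem and Pinsker's inequality then bound the total variation distance between the laws at time $T$ of the solutions from $x_0$ and $\bar x_0$ by

$$\delta+\mathbb P\big(K\|x_0-\bar x_0\|^2\ge\delta^2\big).$$

This bound passes to the limit $\varepsilon\to0$, because total variation is weakly lower semicontinuous.

For general $\omega$, take $R=\|x_0\|+2$. By Theorem 2.4(ii) there is $t\le T$ such that $\mathbb P_{\bar x_0}(\tau_R\le t)\le\delta$ for all $\bar x_0$ near $x_0$. At time $t$, the distance between the two laws thus exceeds its value for $\omega^R$ by at most $2\delta$. By the Markov property, the distance does not increase after time $t$. ∎

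### 4.2. Law of large numbers

**THEOREM 4.2.** *Exactly one of the following holds.*

(A) *$\tau=\infty$ almost surely for every $x_0\in E$, and (2.1) samples $\mu$.*

(B) *$\tau<\infty$ almost surely for every $x_0\in E$.*

PROOF. The function $h(x)=\mathbb P_x(\tau=\infty)$ satisfies $P_th=h$, so it is continuous by Lemma 4.1. By symmetry,

$$0=2\langle h,h-P_th\rangle_\mu=\iint(h(x)-h(y))^2P_t(x,dy)\,\mu(dx)+2\int h^2(1-P_t1)\,d\mu.$$

Hence $h=1$ almost everywhere on $\{h>0\}$. Since $\mu$ has full support and $E$ is connected, $h\equiv0$ or $h\equiv1$.

Suppose $h\equiv1$. Then $\mu$ is invariant. If $A$ is an invariant set, the continuous function $P_t\mathbf 1_A$ takes only the values $0$ and $1$, so it is constant. By the spectral theorem, $P_t\varphi\to\int\varphi\,d\mu$ in $L^2(\mu)$, and by density also in $L^1(\mu)$.

If $\mu(A)=0$, then $P_1\mathbf 1_A$ vanishes almost everywhere, hence everywhere. So $P_1(x,\cdot)$ has a density $p_x$ with respect to $\mu$ for every $x$. By symmetry, $P_{1+t}(x,\cdot)$ has density $P_tp_x$, which tends to $1$ in $L^1(\mu)$. This gives convergence in total variation, and uniqueness of the stationary distribution. Birkhoff's theorem gives (1.4) for $\mu$-almost every initial condition, and $P_1(x,\cdot)\ll\mu$ extends it to all of them. ∎

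### 4.3. Conditions for (A) to hold

Our criteria for (A) and for (B) both rest on a finite-dimensional lemma.

**LEMMA 4.3.** *Let $d\xi=\nabla\log p(\xi)\,dt+\sqrt2\,dW$ on a Euclidean space, where $p>0$ is smooth, $\pi=p\,dx$ is finite and $\nabla\log p$ grows at most linearly. Let $D$ be closed.*

(a) *If $G$ is $\ell$-Lipschitz, then, with a universal constant $C$,*

$$\int\mathbb P_x\big(\exists t\le T:\ \xi_{[0,t]}\subset D,\ G(\xi_t)\ge r+1\big)\,\pi(dx)\le C(1+T\ell^2)\,\pi(D\cap\{G\ge r\}).$$

(b) *The function $x\mapsto\mathbb P_x(\xi_{[0,T]}\subset D)$ is the pointwise limit of smooth functions $q_K\in[0,1]$ with $\limsup_K\int|\nabla q_K|^2\,d\pi\le\pi(D)/T$.*

PROOF. Choose a smooth $\chi\ge0$, bounded together with its derivatives, whose zero set is $D$.

(a) Replace $\pi$ by $\pi_K=e^{-K\chi}\pi$. This changes neither the measure nor the drift on $D$. For smooth $\tilde G$ with bounded derivatives, apply Itô's formula to the stationary process and to its time reversal. This gives the decomposition of [12],

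$$2\big(\tilde G(\xi_t)-\tilde G(\xi_0)\big)=\mathcal M_t-(\hat{\mathcal M}_T-\hat{\mathcal M}_{T-t}),$$

where both martingales have second moment $2T\int|\nabla\tilde G|^2\,d\pi_K$ at time $T$. By Doob's inequality,

$$\mathbb E_{\pi_K}\sup_{t\le T}|\tilde G(\xi_t)-\tilde G(\xi_0)|^2\le CT\int|\nabla\tilde G|^2\,d\pi_K.$$

By mollification this applies to $\tilde G=1\wedge(G-r)_+$. On the event in (a), either $G(\xi_0)>r$ or $\tilde G$ moves from $0$ to $1$. Its measure is therefore at most $C(1+T\ell^2)\pi_K(G\ge r)$. Let $K\to\infty$.

(b) Take $q_K(x)=\mathbb E_x\exp\big(-K\chi(\xi_T)-K\int_0^T\chi(\xi_t)\,dt\big)$. It is smooth and has the required limit. By the Feynman–Kac formula, $q_K=e^{-TH}e^{-K\chi}$, where $H$ is the self-adjoint operator of the form $\int(|\nabla q|^2+K\chi q^2)\,d\pi$. The spectral theorem bounds the value of this form at $q_K$ by $T^{-1}\int e^{-2K\chi}\,d\pi$. ∎

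We apply the lemma to the finite-dimensional part of (2.7), with $\omega$ replaced by $\omega^{R+1}$ and with

$$D_\varepsilon=\{x:\|Q_\varepsilon x\|\le R,\ U_\varepsilon(x)\le M\}.$$

On $D_\varepsilon$ the density of $\mu_\varepsilon$ is at most $e^M$. So for continuous $G$ on $E$, the reverse Fatou lemma gives

$$\limsup_{\varepsilon\to0}\mu_\varepsilon\big(D_\varepsilon\cap\{G\circ Q_\varepsilon\ge r\}\big)\le\mu(G\ge r).\tag{4.1}$$

**PROPOSITION 4.4.** *If $G:E\to\mathbb R$ is $\ell$-Lipschitz for the norm of $\mathcal H$, then*

$$\mathbb P_\mu\big(G(x_t)>r+1\text{ for some }t\le T,\ t<\tau\big)\le C(1+T\ell^2)\,\mu(G\ge r).$$

PROOF. Start at $x_0=\psi_0$. Consider the event that $G(x_t)>r+1$ for some $t\le T$ with $t<\tau_R$, and that $\limsup_{\varepsilon\to0}\sup_{s\le T}U_\varepsilon(x_s^\varepsilon)<M$. By Theorem 2.4(i), on this event $x^\varepsilon$ stays in $D_\varepsilon$ up to time $t$ and $G(Q_\varepsilon x_t^\varepsilon)\ge r+1$, for all small $\varepsilon$.

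Fatou's lemma, Lemma 4.3(a) and (4.1) bound the $\mathbb P_\mu$-measure of the event by the stated quantity. Let $M\to\infty$, using Theorem 2.4(iii), and then let $R\to\infty$. ∎

**COROLLARY 4.5.** *Let $(G_j)$ be a countable family of such functions, with Lipschitz constants at most $\ell_j$, where $\ell_j\ge1$. Suppose that every set $\{\sup_jG_j\le r\}$ is bounded in $E$, and that*

$$\sum_j\ell_j^2\,\mu(G_j\ge r)<\infty\quad\text{for some }r.\tag{4.2}$$

*Then* (A) *holds.*

PROOF. If $\tau\le T$, then $\sup_jG_j(x_t)$ is unbounded on $[0,\tau)$. Hence $\mathbb P_\mu(\tau\le T)\le C(1+T)\sum_j\ell_j^2\mu(G_j\ge r)$ for every $r$. The right-hand side tends to $0$ as $r\to\infty$, by dominated convergence. This excludes (B). ∎

### 4.4. Conditions for (B) to hold

**PROPOSITION 4.6.** *Suppose there is a random $C^1$ curve $\gamma:[0,s_*)\to E$ with the following properties.*

(i) *The law of $\gamma(0)$ is absolutely continuous with respect to $\nu$, and $[\gamma(s)-\gamma(0)]_1$ is locally bounded in $s$.*

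(ii) *$\mathbb E\int_0^{s_*}G(\gamma(s))\,ds\le C\int G\,d\mu$ for all measurable $G\ge0$.*

(iii) *Almost surely, $\int_0^{s_*}|\gamma'(s)|_{\mathcal H}^2\,ds<\infty$ and $\|\gamma(s)\|\to\infty$ as $s\uparrow s_*$.*

*Then* (B) *holds.*

PROOF. After conditioning on an event of positive probability, we may assume that the integral in (iii) is at most a constant $C_0$. Suppose (A) holds, and fix $T$. Choose $R$ with $\mathbb E\,\mathbb P_{\gamma(0)}(\tau_R>T)>\frac34$.

Let $q^\varepsilon(x)$ be the probability that the solution of (2.7) from $x$ stays in $D_\varepsilon$ during $[0,T]$. By (i) and Theorem 2.4, we can fix $M$ so that $\mathbb Eq^\varepsilon(\gamma(0))\ge\frac12$ for all small $\varepsilon$.

Let $\sigma$ be the first $s$ with $\|\gamma(s)\|\ge R+1$. Let $\Omega_\varepsilon$ be the event that $\|Q_\varepsilon\gamma(\sigma)\|>R$ and that $U(\gamma(s))\le U_\varepsilon(\gamma(s))+1$ for all $s<\sigma$. By (i) and Lemmas 2.1 and 2.2, $\mathbb P(\Omega_\varepsilon)\to1$. On $\Omega_\varepsilon$ we have $q^\varepsilon(\gamma(\sigma))=0$.

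Take the approximations $q_K$ of $q^\varepsilon$ from Lemma 4.3(b). The Cauchy–Schwarz inequality and (ii) give

$$\mathbb E\big[\mathbf 1_{\Omega_\varepsilon}|q_K(\gamma(0))-q_K(\gamma(\sigma))|^2\big]\le C_0C\int_{\{U\le U_\varepsilon+1,\ \|x\|\le R+1\}}|\nabla q_K|^2\,d\mu\le eC_0C\int|\nabla q_K|^2\,d\mu_\varepsilon.$$

Let $K\to\infty$, and then let $\varepsilon\to0$ using (4.1). We obtain $\frac14\le eC_0C/T$, which is false for large $T$. ∎

### 4.5. The preconditioned case

With $\mathcal G=(-\mathcal L)^{-1}$, consider

$$dx=\mathcal G\big(\mathcal Lx+U'(x)\big)\,dt+\sqrt2\,\mathcal G^{1/2}dw.\tag{4.3}$$

Now let $\psi$ be the stationary solution of $d\psi=-\psi\,dt+\sqrt2\,\mathcal G^{1/2}dw$. It satisfies (2.5), so Lemma 2.2 still holds. A solution of (4.3) is a process $x=\psi+v$, where $v$ is continuous in $E$, $[v_t]_1$ is locally bounded, and

$$v_t=e^{-t}v_0+\int_0^te^{-(t-s)}\mathcal GF(\mathbf Z_s,v_s)\,ds.$$

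Conditioning on $\psi_0$ defines the equation for $\nu$-almost every initial condition and for its Lipschitz translates.

**THEOREM 4.7.** *For $\mu$-almost every initial condition, (4.3) has a unique global solution, and this solution satisfies (1.4). Started from $\mu$, the solution is a reversible, ergodic Markov process.*

PROOF. Since $\mathcal G=\int_0^\infty S_t\,dt$, (2.8) bounds $\|\mathcal GF\|+[\mathcal GF]_1$ by a multiple of $[I_\Gamma]_\alpha$ plus the boundary values in (2.4). The same holds for differences. For compactly supported $\omega$, Lemma 2.1 and Gronwall's lemma thus bound $v^\varepsilon$ and $v^\varepsilon-\bar v^\varepsilon$ in the Lipschitz norm, uniformly in $\varepsilon$. The compactness argument then gives Theorem 2.4 for Lipschitz $v_0$, with (ii) in the Lipschitz norm. The Markov property follows as before.

The approximating equations are gradient diffusions for the norm $|x|_1=\langle x,-\mathcal Lx\rangle^{1/2}$, with the same reversible measures $\mu_\varepsilon$. The proofs of Theorem 3.1 and Proposition 4.4 therefore apply, the latter to continuous $G$ which are Lipschitz for $|\cdot|_1$. The function $G(x)=\|x\|$ is of this type. Hence $\mathbb P_\mu(\tau\le T)\le C(1+T)\mu(\|x\|\ge r)$ for every $r$, and so $\tau=\infty$ almost surely under $\mathbb P_\mu$.

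Let $A$ be an invariant set and $e$ an eigenvector of $\mathcal L$. By quasi-invariance of $\nu$, for $\nu$-almost every $x$ we have $P_t(x+se,A)=\mathbf 1_A(x+se)$ for almost every $s$ and all rational $t>0$.

For initial conditions on this line, the drift $h$ in the proof of Lemma 4.1 is bounded in the Lipschitz norm, and hence in the Cameron–Martin norm $|\cdot|_1$. That proof gives, for each $s_0$, a small rational $t$ such that the laws $P_t(x+se,\cdot)$ with $s$ near $s_0$ are at mutual distance less than $1$. Thus $\mathbf 1_A(x+se)$ is almost everywhere constant in $s$.

Up to null sets, $A$ is therefore independent of each Fourier coefficient, and it is trivial by Kolmogorov's zero–one law. Birkhoff's theorem gives (1.4). ∎

## 5. Conditioned SDEs

We now put the three problems into the form (2.1). Include $u$ as a component of $\mathbf Y$, and give the observation its Stratonovich lift. Set

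$$\omega_0=\langle f,dx\rangle_B-\Phi\,du+\Big(\langle g,dy\rangle_{\tilde B}-\tfrac12\big(|g|_{\tilde B}^2+\operatorname{div}_yg\big)du\Big)-d\big((1-u)\log\zeta(x)\big).$$

The terms involving $g$ or $\zeta$ are omitted when these are absent.

By Girsanov's theorem for nonexploding SDEs, as in [9, Lemma 5.2], the law of $(X,Y)$ has density $\exp\int_0^1\omega_0$, with a Stratonovich integral, with respect to Wiener measure with covariances $BB^*$ and $\tilde B\tilde B^*$. If $X(0)$ is random, the reference measure for $x(0)$ is Lebesgue measure. As in [9, Lemma 5.3], conditional laws are the versions given by Bayes' formula: we keep the density, condition the reference measure, and normalize.

Impose a Dirichlet condition at each end where $X$ is prescribed, and a Neumann condition at the other ends. Let $m$ be the affine function joining $x^-$ to $x^+$ for bridges. Otherwise let $m=x^-$ if $X(0)$ is fixed, and $m=0$ if it is random. Let $\omega$ be the form $\omega_0+\frac12|x-m|^2du$, written in the variable $x-m(u)$.

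**LEMMA 5.1.** *Up to the shift by $m$, the target distribution is proportional to $e^U\nu$, for almost every $Y$ in problem 3. Equation (2.1) is (1.3), with $\partial_ux=f(x)$ at a free right end and $\partial_ux=f(x)-BB^*\nabla\log\zeta(x)$ at a free left end.*

PROOF. The measure $\nu$ is proportional to the centred reference measure weighted by $\exp(-\frac12|x|_{\mathcal H}^2)$. The added term in $\omega$ cancels this weight.

By (2.6), the mixed iterated integrals of $\mathbf Z_0$ are $L^2$ limits of Riemann sums. They involve independent components, so $\mathbf Z_0$ is the Stratonovich lift. For a continuous semimartingale, the rough integral of a smooth one-form along this lift equals the Stratonovich integral almost surely [5, Chapters 14 and 17]. This identifies the measure.

The $dx$ components of $\Gamma$ equal $-\Theta$. Its remaining components give $-\nabla\Phi+\mathcal O$, together with a linear term which cancels the $-1$ in $\mathcal L$. The boundary terms of (2.4) give the stated boundary conditions. ∎

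It remains to verify (4.2). For a Lipschitz function $V\ge0$ which tends to infinity at infinity, and an interval $J\subset[0,1]$, put

$$\Delta_J^V(x)=\sup\{V(x(b))-V(x(a)):a\le b,\ a,b\in J\}.$$

The next lemma needs control only of the *upward* increments of $V$ when $x(0)$ is fixed. This is why no bound on $|f|$ is required.

**LEMMA 5.2.** *There is a family $(G_j)$, depending only on $V$ and on whether $x(0)$ is fixed, such that the sets $\{\sup_jG_j\le r\}$ are bounded and the following holds. If $x(0)$ is fixed, (4.2) holds for every probability measure $\mu$ satisfying*

$$\mu(\Delta_J^V>c)\le C|J|^6c^{-12}\qquad\text{for all }J\text{ and all }c>0.\tag{5.1}$$

*If $x(0)$ is free, (4.2) holds provided (5.1) is also satisfied with $-V$ in place of $V$.*

PROOF. Let $A_{n,k}(x)$ be the average of $V(x(u))$ over $[(k-1)2^{-n},k2^{-n}]$. Its Lipschitz constant on $\mathcal H$ is at most $C2^{n/2}$. Set

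$$G_{n,k}=2^{n/4}(A_{n,k+1}-A_{n,k}),\qquad n\ge1,\ 1\le k<2^n.$$

The family consists of the $G_{n,k}$ together with the following functions:

- if $x(0)$ is fixed, all the $A_{n,1}$, $n\ge0$;
- if $x(0)$ is free, $A_{0,1}$ and all the $-G_{n,1}$.

Suppose all members are at most $r>0$. Then $\sup_nA_{n,1}\le Cr$. In the free case this follows from $A_{n,1}=A_{n-1,1}-\frac122^{-n/4}G_{n,1}$. Moreover,

$$A_{n,2j}=A_{n-1,j}+\tfrac122^{-n/4}G_{n,2j-1},\qquad A_{n,2j+1}=A_{n,2j}+2^{-n/4}G_{n,2j}.$$

So $M_n=\max_kA_{n,k}$ satisfies $M_n\le\max(A_{n,1},\,M_{n-1}+2r2^{-n/4})$. Hence $\max_uV(x(u))=\lim_nM_n\le Cr$, which bounds $\|x\|$.

If $G_{n,k}\ge r$, then $\Delta_J^V\ge r2^{-n/4}$ for an interval $J$ of length $2^{1-n}$. By (5.1) this event has measure at most $C2^{-3n}$. The $G_{n,k}$ therefore contribute at most $C\sum_n2^n\,2^{3n/2}\,2^{-3n}<\infty$ to (4.2). The functions $-G_{n,1}$ are treated in the same way, using $-V$. Finally, if $x(0)=x^-$ and $r>V(x^-)+1$, then $\mu(A_{n,1}\ge r)\le C2^{-6n}$, which is summable against $2^n$. ∎

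## 6. Free path sampling

**THEOREM 6.1.** *Assume* (L). *Then (1.3), with boundary conditions*

$$x(t,0)=x^-,\qquad\partial_ux(t,1)=f(x(t,1)),$$

*samples the law of the solution of (1.1).*

PROOF. Let $V=\log\mathcal V$. By (L), $\nabla V$ is bounded and $\mathcal AV\le C$. Itô's formula gives

$$V(X(b))-V(X(a))\le C(b-a)+\mathcal M_b-\mathcal M_a,$$

where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\le C\,du$. By the Burkholder–Davis–Gundy inequality,

$$\mathbb E\,\Delta_J^V(X)^{12}\le C|J|^6.\tag{6.1}$$

This implies (5.1). The result follows from Lemmas 5.1 and 5.2 and Corollary 4.5. ∎

## 7. Bridge path sampling

**THEOREM 7.1.** *Assume* (L), *and let $x^+\in\mathbb R^d$ be arbitrary. Then (1.3), with boundary conditions*

$$x(t,0)=x^-,\qquad x(t,1)=x^+,$$

*samples the law of $X$ conditioned on $X(1)=x^+$.*

PROOF. Let $\mu^y$ be the Brownian bridge measure from $x^-$ to $y$, multiplied by the Girsanov density and by the Gaussian density of the endpoint $y$. Then $\int_O\mu^y(A)\,dy=\mathbb P(X\in A,\,X(1)\in O)$.

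Changing $y$ translates the bridge by an affine function. By Lemma 2.1 and Fatou's lemma, $y\mapsto\mu^y(A)$ is lower semicontinuous for every open set $A$ of paths. Writing $O_\delta$ for the ball of radius $\delta$ about $x^+$, we get

$$\mu^{x^+}(A)\le\liminf_{\delta\to0}|O_\delta|^{-1}\,\mathbb P(X\in A,\,X(1)\in O_\delta).\tag{7.1}$$

The transition density $p_u(x,\cdot)$ of (1.1) solves the forward equation and has mass at most $1$. The interior $L^1$–$L^\infty$ estimate for parabolic equations shows that $p_1(x^-,\cdot)$ is locally bounded. Hence $\mu^{x^+}$ is finite. This step does not use (L).

If $x\notin\bar O_2$, the function $p_u(x,\cdot)$, extended by zero to $u\le0$, solves the forward equation on $\mathbb R\times O_2$. The same estimate gives

$$\sup\{p_u(x,y):\ u\le1,\ x\notin\bar O_2,\ y\in O_1\}<\infty.\tag{7.2}$$

Let $V=\log\mathcal V$ and $\tilde V=\max(V,\sup_{O_2}V)$. Then $\Delta_J^{\tilde V}\le\Delta_J^V$. Let $\sigma$ be the first $b\in J$ at which

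$$\tilde V(X(b))-\min_{a\in J,\,a\le b}\tilde V(X(a))=c.$$

On the event $\{\Delta_J^{\tilde V}(X)>c\}$ we have $\sigma<1$ and $X(\sigma)\notin\bar O_2$. The strong Markov property at $\sigma$, with (7.2) and (6.1), gives

$$\mathbb P\big(\Delta_J^{\tilde V}(X)>c,\ X(1)\in O_\delta\big)\le C|O_\delta|\,|J|^6c^{-12}\qquad(\delta\le1).$$

By (7.1), the bridge measure satisfies (5.1) for $\tilde V$. We conclude as in Theorem 6.1. ∎

## 8. Nonlinear filter/smoother

**THEOREM 8.1.** *Assume* (L), *and also* (L′) *if $X(0)\sim\zeta$. Let $g$ be any smooth function for which (1.2) does not explode. Impose $\partial_ux(t,1)=f(x(t,1))$, together with*

$$x(t,0)=x^-\qquad\text{or}\qquad\partial_ux(t,0)=\big(f-BB^*\nabla\log\zeta\big)(x(t,0)),$$

*according to whether $X(0)$ is fixed or random. Then, for almost every observation $Y$, equation (1.3) samples the conditional law $\mu_Y$ of $X$ given $Y$.*

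PROOF. The unconditioned law of $X$ satisfies (6.1). Under (L′), Itô's formula and Jensen's inequality give (6.1) for $-V$ as well. By Lemma 5.2, for some $r$,

$$\mathbb E\sum_j\ell_j^2\,\mu_Y(G_j\ge r)=\sum_j\ell_j^2\,\mathbb P(G_j(X)\ge r)<\infty.$$

So $\mu_Y$ satisfies (4.2) for almost every $Y$, and Corollary 4.5 applies. ∎

**REMARK 8.2.** Suppose that $\langle x,f(x)\rangle_B\le C(1+|x|^2)$, that $f$ grows polynomially and that $\zeta$ has moments of all orders. Then (L) and (L′) hold with $\mathcal V=1+|x|_B^2$. These assumptions follow from conditions (M) and (8.2) of [9].

The target is a probability measure without (L) or (L′), as noted for bridges in Section 7. Lemma 5.1 and Theorem 4.7 therefore give the following.

**THEOREM 8.3.** *Let $f$ and $g$ be any smooth coefficients for which the SDEs do not explode. In each of the three problems (for almost every $Y$ in problem 3), the preconditioned equation (4.3) is reversible and ergodic for the target $\mu$. From $\mu$-almost every initial condition it has a unique global solution, which satisfies (1.4).*

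## 9. Counterexamples

**THEOREM 9.1.** *In each of the following cases, the solution of (1.3) blows up in finite time almost surely, from every initial condition.*

(a) *Problem 1, and problem 2 with any $x^+$, for $B=I$, a suitable $x^-$ and a suitable smooth drift on $\mathbb R^3$ whose SDE does not explode from any starting point.*

(b) *Problem 3 with $d=1$, $B=1$, $g=0$, $f(x)=-x^5$ and $\zeta(x)=1/(\pi(1+x^2))$. Here* (L) *holds.*

PROOF OF (a). Write points of $\mathbb R^3$ as $(p,q)\in\mathbb R^2\times\mathbb R$. For $p\ne0$ put

$$\phi(p)=\log\log(e+|p|^{-2}),\qquad\lambda(p)=\Lambda(1+|p|^{-6}),\qquad\rho(p)=1+\frac1{|p|\log(e+|p|^{-2})},$$

where $\Lambda$ is a large constant chosen below. Then $|\nabla\phi|\le2(\rho-1)\le2/|p|$ and $|\nabla\log\lambda|\le6/|p|$. The function $\phi$ is unbounded, yet $\rho^2$ is locally integrable on $\mathbb R^2$.

Let $\eta$ be smooth and compactly supported, with $\eta(s)=s$ for $|s|\le1$. Define

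$$f(p,q)=\big(0,\ 0,\ -\lambda(p)\,\eta(q-\phi(p))\big),\qquad f(0,q)=0.$$

Since $\phi(p)\to\infty$ as $p\to0$, the drift vanishes near every point $(0,q)$, so it is smooth. It is bounded on each set $\{|p|\ge\delta\}$. The first two coordinates of $X$ form a planar Brownian motion, which avoids $0$ at positive times. Hence the SDE does not explode. Take $x^-=(p^-,\phi(p^-))$ with $p^-=(-1,-1)$.

*The curve.* Condition the driving Brownian motion $W$ on the event

$$\Omega_0=\{[W-(0,2u,0)]_{1/3}\le\tfrac14\},$$

which has positive probability. Let $\gamma(s)=(p^s,q^s)$ solve (1.1) with driving path $W+s(4u,0,0)$. Thus

$$p^s(u)=\big(-1+W_1(u)+4su,\ -1+W_2(u)\big),\qquad[p^s]_{1/3}\le7\quad(0\le s\le1).$$

The second coordinate of $p^s$ has a zero, and all its zeros lie in $[\frac38,\frac58]$. The first coordinate of $p^0$ stays in $[-\frac54,-\frac34]$. So the first $s$ for which $p^s$ hits $0$ is some $s_*\in(0,1)$.

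On $[0,s_*)$ the curve $\gamma$ is $C^1$ and satisfies (i) of Proposition 4.6. Property (ii) follows from the Cameron–Martin formula, since the density $\exp(4sW_1(1)-8s^2)$ is bounded on the translate of $\Omega_0$ by $s(4u,0,0)$, uniformly in $s\le1$.

*The last coordinate follows $\phi(p)$.* Fix $s<s_*$ and drop it from the notation. Put $r=1\wedge|p|$, $y=\phi(p)-W_3$ and $z=q-\phi(p)$.

For $u_0\in[0,1]$, let $r_0=r(u_0)$ and $u_1=(u_0-(cr_0)^6)_+$. On $[u_1,u_0]$ the path $p$ moves by at most $7c^2r_0^2$. For a small absolute constant $c$, it follows that on this interval:

- $r$ and $\rho(p)$ stay within a factor $2$ of their values at $u_0$;
- the oscillation of $y$ is at most $r_0/4$.

If $u_1>0$, then $\int_{u_1}^{u_0}\lambda(p)\,du\ge\Lambda(c/2)^6$. Choose $\Lambda$ so that this is at least $\log8$.

Any solution of $v'=-\lambda(p)(v-\bar y)$ has the following property. The value $v(u_0)$ is a convex combination of $v(u_1)$ and of the values of $\bar y$ on $[u_1,u_0]$, and the weight of $v(u_1)$ is at most $\frac18$ when $u_1>0$.

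We claim that $|z|<r$ on $[0,1]$. We have $z(0)=0$; suppose $u_0$ is the first point where $|z|=r$. Up to $u_0$, the function $v=q-W_3$ solves $v'=-\lambda(p)(v-y)$, and $z=v-y$. Hence $|z(u_0)|\le\frac18\cdot2r_0+\frac14r_0<r_0$, a contradiction.

It follows that $\max_uq^s(u)\ge\max_u\phi(p^s(u))-1$, which tends to infinity as $s\uparrow s_*$.

*The action is finite.* The derivative $J=\partial_sq^s$ satisfies $J(0)=0$ and

$$J'=-\lambda(p)(J-\bar y),\qquad\bar y=\big(\nabla\phi(p)-z\nabla\log\lambda(p)\big)\cdot(4u,0).$$

Since $|z|\le|p|$, we have $|\bar y|\le24\rho(p)$. At a first point $u_0$ with $|J|=96\rho(p)$ we would get $|J(u_0)|\le(24+48)\rho(p(u_0))$, which is impossible. Therefore

$$\int_0^{s_*}|\gamma'(s)|_{\mathcal H}^2\,ds\le C\int_0^1\!\!\int_0^1\rho(p^s(u))^2\,du\,ds.$$

Before conditioning, $p^s(u)$ is Gaussian with covariance $uI$ and mean of norm at least $1$. Its density on $\{|p|\le\frac12\}$ is thus bounded uniformly in $s$ and $u$, and the right-hand side has finite expectation. This proves (iii), and Proposition 4.6 settles problem 1.

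*Bridges.* Keep $\gamma(s)$ on $[0,\frac34]$. Continue it on $[\frac34,1]$ by the affine path from $\gamma(s)(\frac34)$ to $x^+$, plus an independent Brownian bridge from $0$ to $0$ which does not depend on $s$.

We have $|p^s(\frac34)|\ge\frac14$, so $\gamma(s)(\frac34)$ and its $s$-derivative are bounded. Hence (i) and (iii) persist.

Consider the law of $X|_{[0,3/4]}$ continued in the same way. The target has a density with respect to this law, proportional to a Gaussian function of $x(\frac34)$ times the Girsanov weight of $[\frac34,1]$. Condition the added bridge to have bounded rough path norm. By (2.2), this density is then bounded below along the curve. So (ii) persists as well. ∎

PROOF OF (b). Let $X^y$ be the solution started at $y$, with $W$ conditioned on $\|W\|\le1$. Let $y(0)$ be independent and uniform on $[4,5]$, let $y'(s)=1/\zeta(y(s))$, and put $\gamma(s)=X^{y(s)}$. Then (i) and (ii) hold, and $\|\gamma(s)\|\to\infty$. The action equals $\int_{y(0)}^\infty|J^y|_{\mathcal H}^2\,\zeta(y)^{-1}dy$, where $J^y=\partial_yX^y$.

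Put $v=X^y-W$. Then $v'=-(X^y)^5$ and $(\log J^y)'=-5(X^y)^4$. While $v\ge4$,

$$\frac{d\log J^y}{d\log v}=\frac{5v}{X^y}\ge\frac{5v}{v+1}\ge4,$$

so $J^y\le(v/y)^4$. After $v$ reaches $4$, the function $J^y$ does not increase. Consequently

$$|J^y|_{\mathcal H}^2\le\int_4^y(v/y)^8(v-1)^{-5}\,dv+(4/y)^8\le Cy^{-4}.$$

Since $\zeta(y)^{-1}\le Cy^2$, the action is finite, and Proposition 4.6 applies. ∎

## 10. Conclusions

The SPDEs conjectured in [9] sample their targets, for general drifts and nonlinear observations, whenever (L) holds, together with (L′) for a random starting point. Nonexplosion of the SDE alone is not enough. For smooth coefficients blow-up is the only way in which the method can fail, and preconditioning removes it for almost every initial condition. Theorem 9.1(b) also shows that condition (8.2) of [9] cannot simply be omitted, even for polynomial gradient drifts.

Some questions remain open. We obtain no rate of convergence, and we do not claim that (L) is necessary. Theorem 8.3 covers almost every initial condition, whereas the preconditioned results of [9] cover every initial condition under their stronger hypotheses. Multiplicative noise is not treated.
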